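# A fixed-point proof of the Painlevé V / topological recursion correspondence for the sine law

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Marchal, Eynard and Bergère says that the topological recursion on the curve $y^2=s^2(x-\frac12)^2/(x(x-1))$ computes all determinantal correlators and the tau function of the Painlevé V Lax pair with vanishing monodromy exponents. We give a short, self-contained proof. The correlators satisfy a fixed-point equation that has only one solution in power series in $\hbar$, and the topological recursion solves the same equation by definition. The parity and leading-order properties, which earlier proofs establish first, become corollaries.

## 1. Known results and what is new

The theorem is [MEB, Theorem 6.4], which contains Theorem 5.1 of that paper. The proof there uses the criterion of Bergère and Eynard [BE], developed in [BBE] as the *topological type property*. One shows that the correlators $W_n$

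- **(P)** have poles only at the branch points, apart from the leading terms of $W_1$ and $W_2$;
- **(S)** satisfy $W_n|_{\hbar\to-\hbar}=(-1)^nW_n$;
- **(L)** satisfy $W_n=O(\hbar^{n-2})$.

One then invokes the loop equations and a reconstruction theorem. In [MEB] each of the three properties takes an appendix, and (L) rests on an insertion operator.

Iwaki and Marchal [IM] pointed out that the insertion-operator argument is incomplete, and replaced it by an induction based on the loop equations. Their method is the simplest previous one I know. It was extended to the six Painlevé equations with generic monodromy [IMS], to higher rank [BEM2], and to rational $\mathfrak{sl}_2$ systems [MO]. These works all establish (P), (S) and (L) before reconstructing. A variant of the criterion without (S) appears in [BBKN].

**What is new** is a proof of the whole theorem that uses neither (S), nor (L), nor a reconstruction theorem. We apply Cauchy's formula to the entire $\hbar$-series, before knowing that it has a genus expansion. This gives equation (15) below, which determines all the correlators. The tau function, including its integration constants, then follows from one residue at infinity.

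The other ingredients are known, and we prove them in the form needed. Using the time equation to locate poles comes from [MEB, IM]. Writing the loop equations as a trace and a determinant comes from [BE, BBE, BEM1]. The Cauchy argument, applied one genus at a time, is standard [EO, BEO]. No result of these papers is used in the proof.

## 2. The theorem

### The Lax pair

Let $s\neq0$ and $\sigma_3=\operatorname{diag}(1,-1)$, and write a dot for $\partial_s$. The Jimbo–Miwa pair [JM] with $\theta_0=\theta_1=\theta_\infty=0$ is

$$
\hbar\partial_x\Psi=D\Psi,\quad \hbar\partial_s\Psi=R\Psi,\qquad
D=s\sigma_3+\frac{A_0}{x}+\frac{A_1}{x-1},\quad R=x\sigma_3+\frac{A_0+A_1}{s},
\tag{1}
$$

$$
A_0=p\begin{pmatrix}1&-u\\ 1/u&-1\end{pmatrix},\qquad
A_1=p\begin{pmatrix}-1&uq\\ -1/(uq)&1\end{pmatrix}.
$$

Its compatibility conditions are

$$
\hbar s\dot p=p^2(q-q^{-1}),\qquad
\hbar s\dot q=2sq-2p(q-1)^2,\qquad
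\hbar s\,\dot u/u=p(q-1)^2/q.
$$

The right sides of the first two equations vanish at $(p,q)=(-s/4,-1)$, with Jacobian $s^2\ne0$. So there is a unique solution $(p,q)$ in power series in $\hbar$ with this leading term. We use this solution. Direct multiplication gives

$$
-\det D=s^2+\frac{H}{x(x-1)},\qquad H=\frac{p^2(q-1)^2}{q}-2sp=\frac{s^2}{4}+O(\hbar).
\tag{2}
$$

The compatibility conditions give $\dot H=-2p$, and hence the $\sigma$-form of Painlevé V:

$$
(\hbar s\ddot H)^2=4(H-s\dot H)(H-s\dot H+\dot H^2).
$$

With $H=s^2/4+h$, this reads $\hbar^2s^2(\frac12+\ddot h)^2=(4h-4s\dot h-s^2)(h+\dot h^2)$, which determines $h=O(\hbar)$ order by order. The tau function is defined by

$$
\hbar^2s\,\partial_s\log\tau=H=\frac{s^2}4-\frac{\hbar^2}4+\frac{\hbar^4}{4s^2}-\frac{5\hbar^6}{2s^4}+\cdots.
\tag{3}
$$

As in [MEB], we integrate term by term and add no constants.

### The curve and the recursion

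Put

$$
x=\frac12+\frac{z+z^{-1}}4,\qquad w=\frac{z-z^{-1}}4,\qquad
y=\frac{s(x-\frac12)}{w}=s\,\frac{z^2+1}{z^2-1},\qquad \bar z=\frac1z.
$$

Then $w^2=x(x-1)$, $dx=w\,dz/z$, and $y\,dx=d\Phi$ with $\Phi=sw$. A function or form is *odd* if it changes sign under $z\mapsto\bar z$. We write $\operatorname{Res}_{\pm1}$ for the sum of the residues at $z=1$ and $z=-1$. Let

$$
B(z_1,z_2)=\frac{dz_1\,dz_2}{(z_1-z_2)^2},\qquad
\mathcal K(z_0,z)=\frac1{4y\,dx}\left(\frac{dz_0}{z_0-z}-\frac{dz_0}{z_0-\bar z}\right).
$$

The topological recursion [EO] sets $\omega_{0,1}=y\,dx$, $\omega_{0,2}=B$, and otherwise

$$
\omega_{g,1+|I|}(z_0,I)=\operatorname*{Res}_{\pm1}\mathcal K(z_0,z)\Big[\omega_{g-1,2+|I|}(z,\bar z,I)
+\sum_{\substack{g_1+g_2=g\\ J\sqcup J'=I}}^{\prime}\omega_{g_1,1+|J|}(z,J)\,\omega_{g_2,1+|J'|}(\bar z,J')\Big].
\tag{4}
$$

Here a finite index set $I$ stands for the variables $(z_i)_{i\in I}$, and the prime excludes terms containing $\omega_{0,1}$. The free energies are

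$$
F_g=\frac{1}{2-2g}\operatorname*{Res}_{\pm1}\Phi\,\omega_{g,1}\qquad(g\ge2).
$$

As usual, $F_0$ and $F_1$ are defined separately. The form $y\,dx$ has no residues, and its potentials at $z=\infty,0$ are $V_\infty=sx$ and $V_0=-sx$. Since $y=\pm s(1+\frac1{8x^2}+\cdots)$ at these points,

$$
F_0=-\frac12\sum_{a=0,\infty}\operatorname*{Res}_aV_a\,y\,dx=\frac{s^2}8.
$$

Up to a constant, $F_1$ is defined by $s\partial_sF_1=\operatorname{Res}_{\pm1}\Phi\,\omega_{1,1}$. Formula (4) gives

$$
\omega_{1,1}=-\frac{dz}{4s}\left(\frac1{(z-1)^2}+\frac1{(z+1)^2}\right),
\qquad\text{so}\qquad F_1=-\frac14\log s.
$$

### The determinantal correlators

A *WKB solution* of (1) is a formal solution

$$
\Psi=u^{\sigma_3/2}\,\widehat\Psi\,e^{sw\sigma_3/\hbar},\qquad\det\widehat\Psi=1,
$$

where $\widehat\Psi$ is a power series in $\hbar$ whose coefficients are holomorphic near a generic point $(z,s)$. With $x_i=x(z_i)$, define

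$$
K(z_1,z_2)=\frac{(\Psi(z_2)^{-1}\Psi(z_1))_{11}}{x_1-x_2},\qquad W_1=(\Psi^{-1}\partial_x\Psi)_{11},
$$

$$
W_n=(-1)^{n+1}\sum_{n\text{-cycles }c}\ \prod_{i=1}^nK(z_i,z_{c(i)})\qquad(n\ge2).
$$

> **Theorem.** WKB solutions exist. For any of them and every $n\geq 1$,
> $$W_n\,dx_1\cdots dx_n=\sum_{g\ge0}\hbar^{2g-2+n}\,\omega_{g,n}.$$
> Moreover,
> $$\log\tau=\sum_{g\ge0}\hbar^{2g-2}F_g.$$

**Comparison with the conventions of [MEB].** Their Lax-pair variables $(\xi,t,y,z,\sigma)$ are our $(x,-2\pi s,q,-\pi p,\pi^2H)$. This substitution turns their pair into (1), whose spectral curve is exactly the curve on which they run the recursion. Some of their printed signs are mutually inconsistent: for example, their $\sigma$-equation gives $\sigma_1=-\frac14$, not $+\frac14$.

Their recursion kernel has the opposite orientation. For $2g-2+n>0$ this multiplies $\omega_{g,n}$ by $(-1)^n$, which corresponds to exchanging the columns of $\Psi$. Their free energies and their printed series for $\log\tau$ both have the opposite overall sign to ours, so the identity between them is the same. We keep the double pole in $W_2$, as the comparison with $B$ requires.

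As in [MEB], the theorem is an identity of formal series for the given curve. We do not revisit their derivation of that curve from a matrix model.

## 3. Proof

Statements about poles and growth are meant for each coefficient in $\hbar$, with the points $z_i$ generic.

### Step 1. The projector

Replace $\Psi$ by $u^{-\sigma_3/2}\Psi$. This does not change $W_n$ or $\det D$. It sets $u=1$ in $A_0$ and $A_1$, and adds $-\frac{p(q-1)^2}{2sq}\sigma_3$ to $R$. Substituting the leading values of $p$ and $q$, we get

$$
D=yN_0+O(\hbar),\qquad R=wN_0+\sum_{j\ge1}\hbar^jR_j(s),
\tag{5}
$$

where the $R_j$ do not depend on $z$, and

$$
N_0=\frac1w\begin{pmatrix}x-\frac12&\frac12\\-\frac12&\frac12-x\end{pmatrix}
=\frac1{z^2-1}\begin{pmatrix}z^2+1&2z\\-2z&-z^2-1\end{pmatrix},\qquad N_0^2=1.
$$

To construct a WKB solution, first conjugate $N_0$ to $\sigma_3$. The map $[w\sigma_3,\cdot\,]$ is invertible on off-diagonal matrices, so successive gauge transformations $1+\hbar^kX_k$ make the $s$-equation diagonal to all orders. The $x$-equation is then diagonal too: by compatibility, its lowest-order off-diagonal term would commute with $w\sigma_3$. The diagonal system has leading term $(y\,dx+w\,ds)\sigma_3=d(sw)\,\sigma_3$ and is solved by quadrature. Since $D$ and $R$ are traceless, $\det\Psi$ is constant and can be normalized to $1$.

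For any WKB solution, put $M=\Psi\operatorname{diag}(1,0)\Psi^{-1}$. This is a power series in $\hbar$. It is a rank-one projector, and $\hbar\partial_xM=[D,M]$.

**Lemma 1.** *The coefficients of $M$ are rational in $z$ and holomorphic on $\mathbb P^1\setminus\{\pm1\}$. Moreover $M(\bar z)=1-M(z)$.*

*Proof.* Write $N=2M-1=\sum_k\hbar^kN_k$. The leading order of the $s$-equation for $\Psi$ shows that $N_0$ is the matrix above. For $k\geq 1$, the equation $\hbar\dot N=[R,N]$ gives the commutator of $N_0$ and $N_k$, and $N^2=1$ gives their anticommutator. Adding the two,

$$
2N_0N_k=\frac1w\Big(\dot N_{k-1}-\sum_{j=1}^k[R_j,N_{k-j}]\Big)-\sum_{j=1}^{k-1}N_jN_{k-j}.
$$

Both $N_0=N_0^{-1}$ and $1/w=4z/(z^2-1)$ are odd rational functions with poles only at $\pm1$. By induction, so is every $N_k$. ∎

### Step 2. A trace and a determinant

Write $M_i=M(z_i)$, $M=M(z)$ and $\bar M=1-M$. We have
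$\operatorname{tr}(M_1\cdots M_n)=\prod_i(\Psi(z_i)^{-1}\Psi(z_{i+1}))_{11}$, with indices modulo $n$. Reversing the cycles in the definition of $W_n$ therefore gives

$$
W_1=\frac{\operatorname{tr}(MD)}{\hbar},\qquad
W_n=-\sum\frac{\operatorname{tr}(M_{i_1}\cdots M_{i_n})}{(x_{i_1}-x_{i_2})\cdots(x_{i_n}-x_{i_1})}\quad(n\ge2),
\tag{6}
$$

where the sum is over the $(n-1)!$ cyclic orders. Thus $W_n$ is symmetric, with rational coefficients. We omit the subscript $n$ when the arguments are shown.

For $I\neq\emptyset$ define

$$
P_I(x,x')=-\sum\frac{M_{i_1}\cdots M_{i_k}}{(x-x_{i_1})(x_{i_1}-x_{i_2})\cdots(x_{i_k}-x')},
\qquad L_I(x)=P_I(x,x),
$$

where the sum is over all orderings $(i_1,\dots,i_k)$ of $I$. Also set $P_\emptyset(x,x')=1/(x'-x)$ and $L_\emptyset=D/\hbar$. Cutting each cycle in (6) at one point, or at two points, gives

$$
W(z,I)=\operatorname{tr}(ML_I),
\tag{7}
$$

$$
W(z,z',I)=-\sum_{J\sqcup J'=I}\operatorname{tr}\big(M(z)P_J(x,x')M(z')P_{J'}(x',x)\big).
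\tag{8}
$$

**Lemma 2.** *The sum $W(z,I)+W(\bar z,I)$ equals $(x-x_i)^{-2}$ if $I=\{i\}$, and is zero otherwise. The expression*

$$
Q_I=W(z,\bar z,I)+\sum_{J\sqcup J'=I}W(z,J)\,W(\bar z,J')
$$

*is a rational function of $x$ whose poles at $x=0,1$ are at most simple. Also $Q_\emptyset=\hbar^{-2}\det D$.*

*Proof.* By (7), the sum equals $\operatorname{tr}L_I$. This has the stated value when $|I|\le1$. When $k=|I|\ge2$, the ordering $(i_1,\dots,i_k)$ contributes

$$
-\frac{\operatorname{tr}(M_{i_1}\cdots M_{i_k})}{(x_{i_1}-x_{i_2})\cdots(x_{i_k}-x_{i_1})}
\left(\frac1{x-x_{i_1}}-\frac1{x-x_{i_k}}\right).
$$

The first factor is invariant under cyclic rotation, and the second sums to zero over rotations. Hence $\operatorname{tr}L_I=0$.

Next let $z'\to\bar z$. Since $M\bar M=\bar MM=0$ and $\partial_x\bar M=[L_\emptyset,\bar M]$,

$$
\begin{aligned}
M(z)P_\emptyset(x,x')M(z')&\longrightarrow M\,\partial_x\bar M=ML_\emptyset\bar M,\\
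M(z')P_\emptyset(x',x)M(z)&\longrightarrow-(\partial_x\bar M)\,M=\bar ML_\emptyset M.
\end{aligned}
\tag{9}
$$

Write each projector in (8) as its square and take the limit. This gives

$$
W(z,\bar z,I)=-\sum_{J\sqcup J'=I}\operatorname{tr}\big((ML_J\bar M)(\bar ML_{J'}M)\big).
\tag{10}
$$

In a basis where $M=\operatorname{diag}(1,0)$, formulas (7) and (10) yield

$$
\begin{aligned}
Q_I&=\sum_{J\sqcup J'=I}\big((L_J)_{11}(L_{J'})_{22}-(L_J)_{12}(L_{J'})_{21}\big)\\
&=\frac12\sum_{J\sqcup J'=I}\big(\operatorname{tr}L_J\operatorname{tr}L_{J'}-\operatorname{tr}(L_JL_{J'})\big).
\end{aligned}
$$

The last expression is independent of the basis and rational in $x$. For $I=\emptyset$ it is $\hbar^{-2}\det D$, whose poles are simple by (2). For $I\ne\emptyset$, each term contains $L_\emptyset$ at most once, and every other $L_J$ is regular at $x=0,1$. ∎

### Step 3. Poles

Define

$$
\Omega_n=W_n\,dx_1\cdots dx_n-\delta_{n,1}\,\hbar^{-1}y\,dx.
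$$

By (5) and (6), **each $\Omega_n$ is a power series in $\hbar$**. We need no other information about its order. Put

$$
\alpha_I(z)=\Omega(z,I)-\delta_{|I|,1}B(z,I).
$$

**Lemma 3.** *As a form in $z$, $\alpha_I$ is odd and has poles only at $z=\pm1$. As $z\to\infty$,*

$$
\hbar\,\Omega_1=\left(\frac{H-s^2/4}{2sx^2}+O(x^{-3})\right)dx.
\tag{11}
$$

*Proof.* Applying $d_zd_{z_i}\log$ to $x-x_i=(z-z_i)(z_i-\bar z)/(4z_i)$ gives

$$
B(z,z_i)+B(\bar z,z_i)=\frac{dx\,dx_i}{(x-x_i)^2}.
$$

So $\alpha_I$ is odd by Lemma 2. By Lemma 1 and (6), its only possible poles besides $\pm1$ are $z_i,\bar z_i,\infty,0$. By oddness it suffices to treat $z_i$ and $\infty$.

*At $z=z_i$.* The pole is at most simple. For $|I|\ge2$, this is because each cycle contains the factor $x-x_i$ at most once. For $|I|=1$, the double pole cancels against that of $B$, since $\operatorname{tr}M^2=1$. Now $\alpha_I$ is symmetric in $z$ and $z_i$. Hence $(z-z_i)\alpha_I$ is regular and antisymmetric, and so vanishes on the diagonal. There is therefore no pole.

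*At $z=\infty$.* If $I\neq\emptyset$, then $M$ is holomorphic there and $L_I=O(x^{-2})$, so (7) shows that there is no pole. If $I=\emptyset$, Lemma 2 and (2) give

$$
(\hbar W_1)^2=s^2+\frac{H}{x(x-1)}+\hbar^2W(z,\bar z).
$$

Since $\bar M$ is holomorphic at infinity, $\partial_x\bar M=O(x^{-2})$. Hence $W(z,\bar z)=O(x^{-4})$ by (9) and (10). The series $\hbar W_1=\operatorname{tr}(MD)$ lies in $\mathbb C[[x^{-1},\hbar]]$ and has constant term $s$. Taking the square root,

$$
\hbar W_1=s+\frac H{2sx^2}+O(x^{-3}).
$$

Subtracting its value $y$ at $\hbar=0$ gives (11). In particular there is no pole. ∎

### Step 4. The fixed-point equation

By Lemma 3 and the residue theorem,

$$
\alpha_I(z_0)=\operatorname*{Res}_{\pm1}\frac{dz_0}{z_0-z}\,\alpha_I(z).
$$

Substitute $z\mapsto\bar z$ in the residues, use oddness, and average the two formulas. This gives

$$
\alpha_I(z_0)=\operatorname*{Res}_{\pm1}\mathcal K(z_0,z)\cdot2y\,dx\;\alpha_I(z).
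\tag{12}
$$

Let

$$
E_I=\Omega(z,\bar z,I)+\sum_{J\sqcup J'=I}\Omega(z,J)\,\Omega(\bar z,J').
\tag{13}
$$

In terms of $\Omega$, the definition of $Q_I$ reads

$$
Q_I\,dx^2\prod_{i\in I}dx_i
=E_I+\frac{y\,dx}{\hbar}\big[\Omega(\bar z,I)-\Omega(z,I)\big]-\delta_{|I|,0}\frac{(y\,dx)^2}{\hbar^2}.
\tag{14}
$$

The left side is holomorphic at $z=\pm1$ by Lemma 2, because $dx^2/(x(x-1))=dz^2/z^2$. The form $y\,dx=\frac s4(1+z^{-2})\,dz$ is holomorphic and nonzero there. The square bracket equals $-2\alpha_I(z)$ up to a form holomorphic there.

It follows that both $2y\,dx\,\alpha_I-\hbar E_I$ and $\mathcal K$ are holomorphic at $z=\pm1$. So (12) becomes

$$
\boxed{\;
\Omega(z_0,I)=\delta_{|I|,1}B(z_0,I)+\hbar\operatorname*{Res}_{\pm1}\mathcal K(z_0,z)
\Big[\Omega(z,\bar z,I)+\sum_{J\sqcup J'=I}\Omega(z,J)\,\Omega(\bar z,J')\Big].\;}
\tag{15}
$$

Only one family $(\Omega_n)_{n\geq 1}$ of power series can satisfy (15). Indeed, the equation fixes all the constant terms. Because of the factor $\hbar$, it also expresses every coefficient of $\hbar^k$ through coefficients of lower powers.

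Now multiply (4) by $\hbar^{2g-1+|I|}$ and sum over $g$. The result says exactly that the power series

$$
\sum_{g\ge0,\ (g,n)\ne(0,1)}\hbar^{2g-2+n}\,\omega_{g,n}
$$

satisfy (15). They therefore equal $\Omega_n$, which proves the first identity of the theorem.

### Step 5. The tau function

The form $\hbar\,\Phi\,\Omega_1$ has poles only at $\pm1,0,\infty$. It is invariant under $z\mapsto\bar z$, so its residues at $0$ and $\infty$ are equal. At infinity $\Phi=sx+O(1)$, so by (11) each of them is $-\frac12(H-s^2/4)$. The residue theorem and Step 4 give

$$
H=\frac{s^2}4+\sum_{g\ge1}\hbar^{2g}\operatorname*{Res}_{\pm1}\Phi\,\omega_{g,1}.
$$

The coefficients of $\hbar^0$ and $\hbar^2$ are $s\partial_sF_0$ and $s\partial_sF_1$. For $g\ge2$ the coefficient of $\hbar^{2g}$ is $(2-2g)F_g$.

Since $\mathcal K$ is proportional to $1/s$, the recursion shows that $\omega_{g,n}$ is proportional to $s^{2-2g-n}$. For $g\geq 2$, $F_g$ is thus a constant multiple of $s^{2-2g}$, and $(2-2g)F_g=s\partial_sF_g$. Integrating (3) term by term gives $\log\tau=\sum_g\hbar^{2g-2}F_g$. This completes the proof. ∎

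## 4. What has been removed

| Ingredient of the earlier proofs | In this proof |
|---|---|
| Leading order (L), by an insertion operator or a separate induction | Not used; follows from (15) |
| Parity (S), by a symmetry of the Lax pair | Not used; follows from (15) |
| Identification of the leading term of $W_2$ with $B$ | The constant term of (15) |
| Reconstruction theorem | Step 4 |
| General theory relating $F_g$ to isomonodromic tau functions | One residue, in Step 5 |
| Pole structure (P) and loop equations | Kept, and proved in Lemmas 1–3 |

No property of the topological recursion is used beyond its definition.
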